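\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=2cm, bottom=2cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Spin}{\mathrm{Spin}}
\begin{document}

\begin{abstract}
We prove that the $30$-dimensional partially oriented flag manifold $G(6,1,1|1,1)$ is not stably parallelizable. This settles the case left undecided by Sankaran and Zvengrowski in 1997 and completes their classification. More generally, we consider all connected coverings of real flag manifolds having a step of dimension at least three. Apart from oriented flag manifolds and projective Stiefel manifolds, exactly four of them are stably parallelizable. The critical tangent classes are multiples of the Hopf element $\eta$, and we detect them by complex conjugation on odd $K$-theory.
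\end{abstract}

\title{Stable Parallelizability of Coverings of Real Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, manifolds are smooth and closed and Lie groups are compact. A representation of a subgroup $H\subseteq G$, the associated bundle on $G/H$ and its class in $K$-theory share the same symbol, and an integer stands for a trivial bundle.

Let $n=n_1+\cdots+n_s$ with $s\geq2$. The real flag manifold $G(n_1,\cdots,n_s)$ parametrizes orthogonal decompositions of $\R^n$ into subspaces of dimensions $n_i$, which we call the blocks. Orienting the first $j$ blocks gives the partially oriented flag manifold $G(n_1,\cdots,n_j|n_{j+1},\cdots,n_s)$. For $j=s-1$ this is the oriented flag manifold. In \cite{SZ1} and \cite{SZ2}, Sankaran and Zvengrowski decided which partially oriented flag manifolds are stably parallelizable, with the single exception of the $30$-dimensional manifold $G(6,1,1|1,1)$. Its tangent bundle has trivial Stiefel-Whitney classes and stably trivial complexification. To our knowledge this case has remained open. We settle it, and the classification takes the following form (see Theorem \ref{po}).

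\begin{theorem}\label{pointro}
The manifold $G(6,1,1|1,1)$ is not stably parallelizable. A partially oriented flag manifold with at least two unoriented blocks is stably parallelizable if and only if one of the following holds:
\begin{enumerate}
\item All unoriented blocks are lines and all oriented blocks have dimension at most $2$;
\item Up to the order of blocks, it is $\RP^3$, $\RP^7$, $G(6|1,1)$ or $G(6,1|1,1)$.
\end{enumerate}
\end{theorem}

The proof passes through coverings which are not partially oriented flag manifolds, and it classifies those as well. Denote by $V_{n,k}$ the Stiefel manifold of orthonormal $k$-frames in $\R^n$. Define
\[X(m;a,b)=V_{m+a+b,\,a+b}/\langle\tau\rangle,\]
where $\tau$ reverses $a\geq1$ vectors of a frame and fixes the other $b$. Thus $X(m;a,0)$ is the projective Stiefel manifold $X_{m+a,a}$, which covers $G(m,1,\cdots,1)$, and $X(6;2,2)=G(6,1,1|1,1)$. Our general result is the following (see Theorem \ref{main}).

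\begin{theorem}\label{mainintro}
Let $M$ be a connected covering of $G(n_1,\cdots,n_s)$, where some $n_i\geq3$. Suppose that this covering is neither the oriented flag manifold nor a projective Stiefel manifold. Then $M$ is stably parallelizable if and only if it is one of
\[X(6;2,1),\qquad X(4;4,1),\qquad X(4;4,2),\qquad SO(8)/(SO(3)\times SO(3)\times\{\pm1\}).\]
These four manifolds are parallelizable.
\end{theorem}

In particular, we determine the stably parallelizable flip Stiefel manifolds of \cite{BFG} (see Corollary \ref{flip}). When all $n_i\leq2$, we do not classify arbitrary coverings (see Remark \ref{planes}).

The two families excluded from Theorem \ref{mainintro} are the subject of \cite{MM}, \cite{SZ1} and \cite{AGUZ}, and we use the results of \cite{MM} and \cite{AGUZ} to reduce the problem to finitely many manifolds. The computation of $K^*(G/H)$ from a Koszul complex is due to Hodgkin \cite{H2}. It was applied to parallelizability in \cite{AGUZ} and \cite{SZ2}, and the real theory was studied by Seymour \cite{Sey}. Section \ref{koszul} gives a form of this method which applies to $KO$ and to disconnected $H$. Detecting classes of $KO$ modulo realification by the Tate cohomology of conjugation is an idea of Bousfield \cite{Bo}, applied to complex flag varieties by Zibrowius \cite{Z}. Here we use it in odd degree and in the presence of torsion. The manifolds $X(3;1,1)$, $X(7;1,1)$, $X(6;2,1)$ and $Y_1$ below are partially oriented flag manifolds, so they belong to the range of \cite{SZ1} and \cite{SZ2}. We include them because the same computations apply. The main new step is Proposition \ref{Y2}.

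The following symbols keep their meaning in the whole paper:
\[\begin{array}{c|l}
R(H),\ RO(H)&\textrm{Complex and real representation rings}\\
\psi&\textrm{Complex conjugation on }K^*\\
\eta&\textrm{The generator of }KO^{-1}(pt)\\
\xi,\ y&\textrm{The line bundle of }X(m;a,b)\textrm{ defined by }\tau,\textrm{ and }y=\xi-1\\
\tilde{T}(M)&\textrm{The class }TM-\dim M\textrm{ in }KO^0(M)\\
U,\ w&\textrm{The vector and the full spin representation of }\Spin(m)\\
V,\ \Delta,\ \Delta^{\pm}&\textrm{The vector, spin and half-spin representations of }\Spin(n)\\
\sigma&\textrm{The regular representation of }(\Z/2)^2
\end{array}\]

\section{Koszul Models of Homogeneous Spaces}\label{koszul}
In this section, $G$ is a connected and simply connected Lie group, $\rho_1,\cdots,\rho_r$ are representations which are polynomial generators of $R(G)$, and $H$ is a closed subgroup. Let $E$ be the commutative ring spectrum $KU$ or $KO$. If $E=KO$, we assume that each $\rho_i$ is real or quaternionic. Write $E_H^*$ for the $H$-equivariant $E$-cohomology of a point and $E^Y$ for the spectrum of maps from $Y_+$ to $E$.

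The element $e_i=\rho_i-\dim\rho_i$ lies in $E_G^4$ if $E=KO$ and $\rho_i$ is quaternionic, and in $E_G^0$ otherwise. It defines a class in $E^*(BG,pt)$. Since $G/H$ is the fiber of $BH\longrightarrow BG$, this class pulls back to
\[\hat{e}_i\in E^*(BH,G/H).\]

\begin{definition}
A system of relations is a sequence of classes $\hat{f}_i=\sum_jx_{ij}\hat{e}_j$ of degree $0$ or $4$, where $(x_{ij})$ is an invertible $r\times r$ matrix over $E_H^*$. We put $f_i=\sum_jx_{ij}e_j\in E_H^*$. The system is called reduced if, for some $l<r$, the sequence $f_1,\cdots,f_l$ is regular in $E_H^*$ and $f_i=0$ for $i>l+1$. In this case we write $g=f_{l+1}$.
\end{definition}

\begin{proposition}\label{model}
Let $\mathcal{R}=E^{BH}$. Every system of relations gives an equivalence of $\mathcal{R}$-modules
\[\mathcal{R}/f_1\otimes_{\mathcal{R}}\cdots\otimes_{\mathcal{R}}\mathcal{R}/f_r\simeq E^{G/H},\]
compatible with the maps from $\mathcal{R}$. Here $\mathcal{R}/f$ is the cone of multiplication by $f$.
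\end{proposition}
\begin{proof}
We work with local systems of $E$-modules on $BH$, with unit $\mathbf{1}$. Let $p:G/H\longrightarrow BH$ be the natural map, whose homotopy fiber is $G$. The class $\hat{f}_i$ lifts $f_i$ to the fiber of $\mathbf{1}\longrightarrow p_*\mathbf{1}$, so it defines a map $\mathbf{1}/f_i\longrightarrow p_*\mathbf{1}$. Multiplying these maps in the algebra $p_*\mathbf{1}$, we obtain
\[\mathbf{1}/f_1\otimes\cdots\otimes\mathbf{1}/f_r\longrightarrow p_*\mathbf{1}.\]
It suffices to show that this is an equivalence on the stalk at the base point, since we may then take global sections.

Suppose $E=KU$. By Hodgkin's theorem \cite{H1}, $K^*(G)$ is the exterior algebra on the loop suspensions $\beta_j$ of the $e_j$. The stalk of $\mathbf{1}/f_i$ is free on two generators, which go to $1$ and $\sum_j\dim(x_{ij})\beta_j$. The latter classes are again exterior generators, so the map is an equivalence. If $E=KO$, the map on stalks becomes an equivalence after applying $KU\otimes_{KO}-$. This functor detects equivalences, because $KU\simeq KO/\eta$ and $\eta$ is nilpotent.
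\end{proof}

By the completion theorem \cite{AS}, $E^*(BH)$ is the completion of $E_H^*$ at the augmentation ideal. In particular $K^{-1}(BH)=0$, so
\[K^{-1}(G/H)=\ker\big(K^0(BH,G/H)\longrightarrow K^0(BH)\big).\]
Hence an identity $\sum x_if_i=0$ in $R(H)$ defines a class $[\sum x_i\hat{f}_i]\in K^{-1}(G/H)$. This construction is $R(H)$-linear, natural in $H$ and compatible with $\psi$.

\begin{proposition}\label{reduced}
Suppose that the system of relations is reduced.
\begin{enumerate}
\item The map $E_H^*/(f_1,\cdots,f_l,g)\longrightarrow E^*(G/H)$ is injective.
\item Let $E=KU$ and put $z_i=[\hat{f}_i]$ for $i>l+1$. Let $P^0\subseteq K^0(G/H)$ be the image of $R(H)$, and let $P^1\subseteq K^{-1}(G/H)$ consist of the classes $[\sum_{i\leq l+1}x_i\hat{f}_i]$. Then the $\Z/2$-graded group $K^*(G/H)$ is the direct sum of the groups
\[z_{i_1}\cdots z_{i_j}\cdot(P^0\oplus P^1),\qquad l+1<i_1<\cdots<i_j\leq r,\]
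and multiplication by each of these monomials is injective on $P^0\oplus P^1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal{C}$ be the tensor product of the first $l+1$ factors in Proposition \ref{model}. Each remaining factor is the sum of $\mathcal{R}$ and a suspension of $\mathcal{R}$. For $E=KU$, the second summand maps to $z_i$. So $E^{G/H}$ is a sum of suspensions of $\mathcal{C}$ indexed by the above monomials, and it remains to compute $\pi_*\mathcal{C}$.

Put $B=E_H^*/(f_1,\cdots,f_l)$. Completion is exact on finitely generated modules. By regularity, $\pi_*\mathcal{C}$ is therefore an extension of the shifted completion of $\ker(g:B\to B)$ by the completion of $B/gB$.

We claim that these two modules are already complete. They are killed by $f_1,\cdots,f_l,g$. In $R(H)$ these elements generate the same ideal as $e_1,\cdots,e_r$, and by \cite{Seg} that ideal contains a power of the augmentation ideal. This proves the claim for $KU$. For $KO$, we apply the same fact to the squares of $f_1,\cdots,f_l,g$, regarded in $RO(H)$ by periodicity, and use that $R(H)$ is integral over the Noetherian ring $RO(H)$. So we obtain (1).

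For $E=KU$ we find $\pi_0\mathcal{C}=B^0/gB^0$ and $\pi_1\mathcal{C}=\ker(g:B^0\to B^0)$. An element of the kernel is the coefficient $x_{l+1}$ of an identity $\sum_{i\leq l+1}x_if_i=0$, and it maps to $\pm[\sum x_i\hat{f}_i]$ by construction. This gives (2).
\end{proof}

For a virtual real representation $x$ of dimension $d$, define $\pi^i(x)$ by
\[\lambda_t(x)=(1+t)^d\sum_{i\geq0}\pi^i(x)u^i,\qquad u=\frac{t}{(1+t)^2}.\]
The series $\pi(x)=\sum\pi^i(x)u^i$ is multiplicative in $x$. For a real character $\chi$ we have $\pi(2\chi)=1+2(\chi-1)u$.

\begin{lemma}\label{spin}
Let $m\geq3$, $l=\lfloor m/2\rfloor$ and $S=R(\Spin(m))$. Write $S=S_0\oplus S_1$, where $-1\in\Spin(m)$ acts by $(-1)^j$ on the representations in $S_j$. Then $\pi^i(U)=0$ for $i>l$, and $S$ is free over the polynomial ring $\Z[\pi^1(U),\cdots,\pi^l(U)]$. A homogeneous basis is $\{1,w\}$ if $m$ is odd, and $\{1,w,w^+,ww^+\}$ if $m$ is even. Here $w=w^++w^-$ is the decomposition into half-spin representations.
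\end{lemma}
\begin{proof}
On a maximal torus we have $\pi(U)=\prod_{j=1}^l(1+(t_j+t_j^{-1}-2)u)$, which gives the vanishing. The classes $\pi^i(U)$ and $\lambda^i=\lambda^i(U)$, $i\leq l$, generate the same ring. If $m$ is odd, then
\[S=\Z[\lambda^1,\cdots,\lambda^{l-1},w],\qquad w^2=\lambda^l+\lambda^{l-1}+\cdots+1.\]
If $m$ is even, then $S=\Z[\lambda^1,\cdots,\lambda^{l-2},w^+,w^-]$ with
\[w^+w^-=\lambda^{l-1}+\lambda^{l-3}+\cdots,\qquad w^2=\lambda^l+2(\lambda^{l-1}+\cdots+1).\]
The statement follows, as $\Z[w^+,w^-]$ is free over $\Z[w,w^+w^-]$ on $1,w^+$.
\end{proof}

We put $\bar{S}=S/(\pi^1(U),\cdots,\pi^l(U))$. It is a $\Z/2$-graded ring which is free over $\Z$ on the same basis. Since $w$ has degree $1$ and is nonzero modulo $2$, we have
\begin{equation}\label{key}
(1+x)w\neq0\textrm{ in }\bar{S}/2\qquad\textrm{for every }x\in\bar{S}_1.
\end{equation}

The next lemma turns a question on $KO$ into one on complex conjugation.

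\begin{lemma}\label{eta}
Let $G=\Spin(10)$ and let $\hat{e}^{\pm}$ be the classes attached to $\Delta^{\pm}$. Suppose that $H$ preserves a line in $\R^{10}$, acting on it by $\chi$, and that $\Delta^+|_H\cong\Delta^-|_H$. Put $z=[\hat{e}^+-\hat{e}^-]$. If $\mu\in RO(H)$ satisfies $16(\chi-1)\mu=0$ in $KO^0(G/H)$, then
\[(1+\chi)\mu z=v-\psi v\]
for some $v\in K^{-1}(G/H)$.
\end{lemma}
\begin{proof}
Let $H'\supseteq H$ be the stabilizer of the line, so that $G/H'=\RP^9$. Let $\iota\in KO^9(\RP^9)$ be the class of the top cell. By \cite{Ad}, the restriction $\widetilde{KO}^0(\RP^9)\longrightarrow\widetilde{KO}^0(\RP^8)$ is the surjection $\Z/32\longrightarrow\Z/16$, with generator $\chi-1$. Its kernel comes from the top cell, so $16(\chi-1)=\eta\iota$ up to periodicity.

The representations $\Delta^{\pm}$ agree on the subgroup $\Spin(9)$ of index two in $H'$. Hence $(1+\chi)(\Delta^+-\Delta^-)=0$ in $R(H')$ and we get a class
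\[z'=[(1+\chi)(\hat{e}^+-\hat{e}^-)]\in K^{-1}(\RP^9)\cong\Z.\]
The representations $\lambda^1V,\lambda^2V,\lambda^3V,\Delta^+$ restrict to polynomial generators of $R(\Spin(9))$. So $[\hat{e}^+-\hat{e}^-]$ generates $K^{-1}(S^9)$ by Proposition \ref{reduced}, and $z'$ pulls back to twice a generator. The same holds for the class of the top cell. Thus $z'$ is the complexification of $\iota$, up to sign and Bott periodicity. Its pullback to $G/H$ is $(1+\chi)z$.

By assumption $\eta\cdot\mu\iota=0$ on $G/H$. By the Bott exact sequence (see \cite{At}), $\mu\iota$ is the realification of some $v'\in K^9(G/H)$. Its complexification is then $v'+\psi v'$. The isomorphism $K^9\cong K^{-1}$ is multiplication by the fifth power of the Bott class, so it anticommutes with $\psi$. The statement follows.
\end{proof}

\section{Geometry of Coverings of Flag Manifolds}
Suppose some $n_i\geq2$. Then the oriented flag manifold is simply connected, so the connected coverings of $G(n_1,\cdots,n_s)$ are the manifolds
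\[M=SO(n)/L,\qquad\prod SO(n_i)\subseteq L\subseteq S\big(\prod O(n_i)\big).\]
The determinants of the blocks identify $\pi_0(L)$ with a subgroup of $\{\pm1\}^s$. If $\gamma_i$ are the tautological bundles, the isotropy representation shows that
\begin{equation}\label{tangent}
TM\oplus\bigoplus_i\Lambda^2\gamma_i\textrm{ is trivial},\qquad TM\cong\bigoplus_{i<j}\gamma_i\otimes\gamma_j
\end{equation}
(see \cite{L}). The coverings of $G(m,1,\cdots,1)$ are the quotients $V_{n,k}/\Gamma$, where $k=n-m$ and $\Gamma\subseteq\{\pm1\}^k$. Let $\rho$ be the span of the frame and $\gamma$ its complement. Then \eqref{tangent} reads
\begin{equation}\label{tangent2}
T(V_{n,k}/\Gamma)\cong(\gamma\otimes\rho)\oplus\Lambda^2\rho,
\end{equation}
and the class of this bundle is $n\rho-\mathrm{Sym}^2\rho$.

\begin{definition}
Let $D=\{(\epsilon_1,\epsilon_2,\epsilon_3)\in\{\pm1\}^3\,|\,\epsilon_1\epsilon_2\epsilon_3=1\}$, with coordinate characters $\xi_1,\xi_2,\xi_3$ and regular representation $\sigma=(1+\xi_1)(1+\xi_2)$. Define
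\[Y_1=V_{9,3}/D,\qquad Y_2=V_{10,6}/D,\]
where $D$ acts by $(\epsilon_1,\epsilon_2,\epsilon_3)$ and by $(\epsilon_1,\epsilon_1,\epsilon_2,\epsilon_2,\epsilon_3,\epsilon_3)$, respectively.
\end{definition}

\begin{proposition}\label{classes}
We have
\[\tilde{T}(X(m;a,b))=a(m+a)y,\qquad\tilde{T}(Y_1)=8(\sigma-4),\qquad\tilde{T}(Y_2)=16(\sigma-4).\]
\end{proposition}
\begin{proof}
In the three cases $\rho$ is $a\xi+b$, $\sigma-1$ and $2(\sigma-1)$. Up to trivial summands, $\mathrm{Sym}^2\rho$ is $ab\xi$, $\sigma$ and $4\sigma$. Now apply \eqref{tangent2}.
\end{proof}

A line subbundle $\chi$ of the trivial bundle of rank $n$ is pulled back from $\RP^{n-1}$. By \cite{Ad}, the order of $\chi-1$ is a power of $2$, and it divides $8,16,32$ for $n=8,9,10$ respectively. We also use the following published results.

\begin{theorem}\label{known}
\begin{enumerate}
\item (\cite{AGUZ}) Suppose $m\geq3$. If $X_{m+a,a}$ is stably parallelizable, then $(m,a)$ belongs to
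\[\{(3,1),(3,5),(4,4),(5,3),(6,2),(7,1),(4,8),(8,8)\}.\]
\item (\cite{MM}) Suppose $p,q\geq2$. If the Grassmannian of oriented $p$-planes in $\R^{p+q}$ is stably parallelizable, then $p=q\leq3$.
\item (\cite{BK}) A connected stably parallelizable $d$-manifold which has more linearly independent vector fields than $S^d$ is parallelizable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{inherit}
Stable parallelizability passes to coverings and to fibers of smooth fiber bundles. In particular, if $X(m;a,b)$ is stably parallelizable, so is $X(m;a,b')$ for $0\leq b'\leq b$.
\end{lemma}
\begin{proof}
A covering map is a local diffeomorphism and a fiber has trivial normal bundle. Recording $b-b'$ of the fixed vectors gives a fiber bundle $X(m;a,b)\longrightarrow V_{n,b-b'}$ with fiber $X(m;a,b')$.
\end{proof}

\begin{proposition}\label{positive}
The four manifolds listed in Theorem \ref{mainintro} are parallelizable.
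\end{proposition}
\begin{proof}
For $X(6;2,1)$, $X(4;4,1)$ and $X(4;4,2)$, the class $\tilde{T}$ is $16y$, $32y$, $32y$ and $n$ is $9$, $9$, $10$. So $\tilde{T}=0$. In each case $\gamma\otimes\rho$ contains $\gamma$ and $\Lambda^2\rho$ contains $\rho$, so \eqref{tangent2} gives $n$ independent vector fields. The dimensions are $21$, $30$, $39$, and the spheres of these dimensions have exactly $1$, $0$, $7$ independent vector fields by \cite{Ad}. So Theorem \ref{known}(3) applies.

On the last manifold, let $U_1,U_2$ be the vector representations of the two factors $SO(3)$ and let $\chi$ be the sign character of $\{\pm1\}$. Then $(U_1+U_2+2)\chi=8$, and $\chi$ is a subbundle of the trivial bundle of rank $8$. Hence $U_1+U_2+2=8\chi=8$, and $\tilde{T}=0$ by \eqref{tangent}. The dimension is $22$ and the Euler characteristic vanishes, since the isotropy group is not of maximal rank. So Theorem \ref{known}(3) applies again.
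\end{proof}

\section{$K$-Theory of Quotients of Stiefel Manifolds}
In this section we put $G=\Spin(n)$ and write $V_{n,k}/\Gamma=G/H$. As generators of $R(G)$ we take $\lambda^1V,\cdots,\lambda^{r-1}V,\Delta$ if $n=2r+1$, and $\lambda^1V,\lambda^2V,\lambda^3V,\Delta^+,\Delta^-$ if $n=10$. For odd $n$, the representation $\Delta$ is quaternionic when $n\equiv\pm3\pmod8$.

\begin{proposition}\label{cyclic}
Suppose that $m\geq3$, that $N=m+a$ is divisible by $4$ and that $n=N+b=2r+1$. Put $l=\lfloor m/2\rfloor$ and
\[c_i=2^{2i-1}\binom{N/2}{i}.\]
\begin{enumerate}
\item If $2^r$ divides $c_i$ for $l<i<r$, then $2^{r-1}y\neq0$ in $K^0(X(m;a,b))$.
\item If $m\in\{3,4\}$, $n\equiv\pm3\pmod8$ and $2^{r+1}$ divides $c_i$ for $l<i<r$, then $2^ry\neq0$ in $KO^0(X(m;a,b))$.
\end{enumerate}
\end{proposition}
\begin{proof}
The volume element $\omega\in\Spin(N)$ is central of order two and lifts $-1\in SO(N)$. So $H=\Spin(m)\times\langle\omega\rangle$ and $R(H)=S\otimes\Z[\xi]$, where $\xi^2=1$. The element $\omega$ acts by opposite signs on the two half-spin representations of $\Spin(N)$, and both restrict to the same multiple of $w$. Hence
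\[V|_H=\xi(U+a)+b,\qquad\Delta|_H=2^{r-l-1}(1+\xi)w.\]
Take the series $\lambda_t(V)-(1+t)^n$, divide it by $(1+t)^b$, replace $t$ by $\xi t$, divide by $(1+t)^N$ and expand in $u$. Each step acts on the coefficients by an invertible triangular matrix over $RO(H)$. So we get a system of relations with
\[f_i=\pi^i(U)-\pi^i(N\xi)\quad(1\leq i<r),\qquad g=2^{r-l-1}(1+\xi)w-2^r.\]
Since $y^2=-2y$, we have $\pi^i(N\xi)=\binom{N/2}{i}(2y)^i=\pm c_iy$. Thus $f_i=\pm c_iy$ for $i>l$, while $yg=-2^ry$.

By Lemma \ref{spin}, both graded pieces of $R(H)$ are free over $\Z[f_1,\cdots,f_l]$. The ring $B=R(H)/(f_1,\cdots,f_l)=B_0\oplus B_1$ is free over $\Z[\xi]$ on the basis of that lemma. For $x\in B$, denote by $x_{\pm}$ its image in the torsion-free ring $B/(\xi\mp1)$. We have $B/(\xi-1)=\bar{S}$, and $x_+,x_-$ have the same image in $B/(2,y)=\bar{S}/2$. Moreover,
\[g_-=-2^r,\qquad g_+=2^{r-l}(w-2^l).\]

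(1) The $f_i$ with $i>l$ are multiples of $g$, so subtracting these multiples and reordering gives a reduced system. If $2^{r-1}y=0$ in $K^0$, then $2^{r-1}y=xg$ in $B$ by Proposition \ref{reduced}. This forces $x_-=1$ and $x_+(w-2^l)=0$. So $w=0$ in $\bar{S}/2$, contradicting \eqref{key}.

(2) Now $\Spin(m)$ is $Sp(1)$ or $Sp(1)\times Sp(1)$. The irreducible representations of $H$ of degree $0$ are real and those of degree $1$ are quaternionic. Therefore
\[KO_H^*=(R(H)_0\otimes KO^*)\oplus(R(H)_1\otimes KO^{*-4})\]
as an $R(H)_0$-module, and $f_1,\cdots,f_l$ is a regular sequence in it. The complexification of $KO_H^{-4}$ is $2R(H)_0\oplus R(H)_1$. In particular, the ideal generated by $g\in KO_H^4$ contains $2^{r+1}y$. So we obtain a reduced system for $KO$ as before.

If $2^ry=0$ in $KO^0$, then Proposition \ref{reduced} and complexification give
\[2^ry=(2x^0+x^1)g\textrm{ in }B,\qquad x^j\in B_j.\]
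Setting $\xi=-1$ we find $x^0_-=1$ and $x^1_-=0$. Hence $x^1=(1+\xi)x'$ with $x'\in B_1$. Setting $\xi=1$ and dividing by $2^{r-l+1}$, we find $(x^0_++x'_+)(w-2^l)=0$. So $(1+x'_+)w=0$ in $\bar{S}/2$, contradicting \eqref{key}.
\end{proof}

\begin{coro}\label{table}
None of the manifolds in the following table is stably parallelizable.
\[\begin{array}{|c|c|c|c|c|}\hline
&\tilde{T}&r&c_i\ (l<i<r)&\textrm{Part of Proposition \ref{cyclic}}\\\hline
X(3;5,1)&40y&4&48,\ 128&(1)\\
X(5;3,1)&24y&4&128&(1)\\
X(7;1,1)&8y&4&\textrm{none}&(1)\\
X(4;8,1)&96y&6&640,\ 1920,\ 3072&(1)\\
X(8;8,1)&128y&8&\textrm{multiples of }2^9&(1)\\
X(3;1,1)&4y&2&\textrm{none}&(2)\\
X(4;4,3)&32y&5&128,\ 128&(2)\\\hline
\end{array}\]
\end{coro}
\begin{proof}
In each row, $\tilde{T}$ is an odd multiple of the class shown to be nonzero in Proposition \ref{cyclic}, and the order of $y$ is a power of $2$.
\end{proof}

For $Y_1$ and $Y_2$, the group $D$ lies in $SO(k)$ and $V|_H=U+\rho$. Dividing $\lambda_t(V)-(1+t)^n$ by $(1+t)^m\lambda_t(\rho)$ and expanding in $u$, we may replace the relations coming from $\lambda^1V,\lambda^2V,\lambda^3V$ by
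\begin{equation}\label{fi}
f_i=\pi^i(U)-p_i,\qquad p_i=\pi^i(-\rho)\in R(D),\qquad i=1,2,3.
\end{equation}
This change has coefficients in $RO(H)$, so the $\hat{f}_i$ are fixed by $\psi$. We will also use that an element of $R(D)$ whose character vanishes away from the identity is an integer multiple of $\sigma$.

\begin{proposition}\label{Y1}
We have $8(\sigma-4)\neq0$ in $K^0(Y_1)$. So $Y_1$ is not stably parallelizable.
\end{proposition}
\begin{proof}
Here $H$ is the central product of $\Spin(6)$ and the quaternion group covering $D$. If $q$ is the irreducible two-dimensional representation of the latter, then
\[R(H)=(S_0\otimes R(D))\oplus S_1q,\qquad g=\Delta-16=wq-16.\]
By Lemma \ref{spin}, the sequence \eqref{fi} is regular, so the system $f_1,f_2,f_3,g$ is reduced. Every element of $B=R(H)/(f_1,f_2,f_3)$ has the form $x^0+x^1q$, where $x^0$ is a combination of the basis elements of degree $0$ with coefficients in $R(D)$, and $x^1$ is an integral combination of those of degree $1$.

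Suppose the class vanishes. By Proposition \ref{reduced}, we have $8(\sigma-4)=(x^0+x^1q)g$ in $B$. For $\epsilon\in D$, restriction of characters to the corresponding coset of $\Spin(6)$ gives a homomorphism from $B$ to $S/(\pi^i(U)-p_i(\epsilon))_{i\leq3}$. This ring is free over $\Z$ on the basis of Lemma \ref{spin}. For $\epsilon\neq1$, both $\sigma$ and $q$ vanish, so $x^0(\epsilon)=2$. Hence $x^0=2+\sigma x'$, where $x'$ is an integral combination of basis elements. For $\epsilon=1$ we obtain
\[(2+4x'+2x^1)(2w-16)=0\textrm{ in }\bar{S}.\]
Dividing by $4$ and reducing modulo $2$ contradicts \eqref{key}.
\end{proof}

The tangent class of $Y_2$ has zero complexification, so the preceding argument cannot detect it.

\begin{proposition}\label{Y2}
We have
\[16(\sigma-4)=16(\xi_1-1)(1+\xi_2)\neq0\textrm{ in }KO^0(Y_2).\]
So $Y_2$ is not stably parallelizable.
\end{proposition}
\begin{proof}
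The two classes differ by $32(\xi_2-1)=0$.

Let $J_i\in\Spin(6)$ be the product of the two basis vectors in the $i$-th pair of frame coordinates. The elements $J_1J_2$ and $J_2J_3$ are commuting involutions which lift generators of $D$. So $H=\Spin(4)\times D$, and $\psi$ acts trivially on $R(H)=S\otimes R(D)$. The elements $\pm J_iJ_j$, $i\neq j$, have trace zero on both half-spin representations of $\Spin(6)$, which therefore restrict to $\sigma$. Hence
\[\Delta^+|_H=\Delta^-|_H=w\sigma,\qquad g:=w\sigma-16.\]
At an element $\epsilon\neq1$ of $D$ we have $\pi(-\rho)=(1-4u)^{-2}$. Thus
\[p_1=2(4-\sigma),\qquad p_2=12(4-\sigma),\qquad p_3=64(4-\sigma).\]
Since $\pi^3(U)=0$ and $(4-\sigma)\sigma=0$, we get $f_3=4(4-\sigma)g$. By Lemma \ref{spin}, the sequence $f_1,f_2$ is regular and $B=R(H)/(f_1,f_2)$ is free over $R(D)$ on $1,w,w^+,ww^+$. So
\[\hat{f}_1,\quad\hat{f}_2,\quad\hat{e}^+,\quad\hat{e}^+-\hat{e}^-,\quad\hat{f}_3-2(4-\sigma)(\hat{e}^++\hat{e}^-)\]
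is a reduced system. Denote by $z,\theta\in K^{-1}(Y_2)$ the classes of its last two members. Since $\psi$ exchanges $\hat{e}^+$ and $\hat{e}^-$, we have $\psi z=-z$ and $\psi\theta=\theta$. Also $\theta^2=0$, because every class in $K^{-1}$ is pulled back from a unitary group.

Suppose that $16(\xi_1-1)(1+\xi_2)=0$. By Lemma \ref{eta}, we have $\sigma z=v-\psi v$ for some $v\in K^{-1}(Y_2)$. By Proposition \ref{reduced}(2), we can write
\[v=[x_1\hat{f}_1+x_2\hat{f}_2+x\hat{e}^+]+\alpha z+\theta v',\]
where $x_1,x_2,x,\alpha\in R(H)$, $v'\in K^0(Y_2)$ and $xg=0$ in $B$. Then
\[\sigma z=v-\psi v=(x+2\alpha)z+\theta(v'-\psi v').\]
The last term lies in the summands of Proposition \ref{reduced}(2) indexed by $\theta$ and $z\theta$. Comparing the components indexed by $z$, we obtain
\begin{equation}\label{tate}
\sigma=x+2\alpha\textrm{ in }B/(g).
\end{equation}
We have $\pi^1(U)=w^+w^--4$ and $\pi^2(U)=(w^+-w^-)^2$. So sending $w^{\pm}$ to zero kills $f_1,f_2,g$ modulo $2$ and defines a ring homomorphism
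\[\phi:B/(g)\longrightarrow R(D)/2.\]

We claim that $\phi(x)=0$. At every $\epsilon\neq1$ we have $g=-16$, so the coefficients of $x$ vanish there. Hence
\[x=\sigma(m_0+m_1w+m_2w^++m_3ww^+)\textrm{ in }B,\qquad m_i\in\Z.\]
At $\epsilon=1$, the equation $xg=0$ becomes
\[(m_0+m_1w+m_2w^++m_3ww^+)(w-4)=0\textrm{ in }\bar{S}.\]
Since $w^2=16$ in $\bar{S}$, reduction modulo $2$ gives $m_0w+m_2ww^+=0$. So $m_0$ is even and $\phi(x)=m_0\sigma=0$, as claimed.

Applying $\phi$ to \eqref{tate} now gives $\sigma=0$ in $R(D)/2$, which is absurd.
\end{proof}

\begin{coro}\label{thirty}
We have $16y\neq0$ in $KO^0(X(4;4,2))$ and in $KO^0(X(6;2,2))$. So $X(6;2,2)=G(6,1,1|1,1)$ is not stably parallelizable.
\end{coro}
\begin{proof}
The double covering of $Y_2$ defined by $\xi_2$ is $X(4;4,2)$, and $\xi_1$ pulls back to $\xi$. By the projection formula, the transfer of $16y$ is $16(\xi_1-1)(1+\xi_2)$, which is nonzero by Proposition \ref{Y2}. Forgetting two of the four reversed vectors gives a map $X(4;4,2)\longrightarrow X(6;2,2)$ which pulls $y$ back to $y$. Finally $\tilde{T}(X(6;2,2))=16y$ by Proposition \ref{classes}.
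\end{proof}

\section{Theorems of Classification}
\begin{theorem}\label{stiefel}
Suppose that $m=n-k\geq3$ and that $\Gamma\subseteq\{\pm1\}^k$ contains a nonscalar element. Then $V_{n,k}/\Gamma$ is stably parallelizable if and only if it is $X(6;2,1)$, $X(4;4,1)$ or $X(4;4,2)$.
\end{theorem}
\begin{proof}
The sufficiency is Proposition \ref{positive}. Suppose that $V_{n,k}/\Gamma$ is stably parallelizable. Let $\tau\in\Gamma$ be nonscalar, reversing $a\geq1$ vectors and fixing $b\geq1$. By Lemma \ref{inherit}, $X(m;a,b')$ is stably parallelizable for all $b'\leq b$. Taking $b'=0$ shows that $(m,a)$ is in the list of Theorem \ref{known}(1). Corollaries \ref{table} and \ref{thirty} then leave
\[(m;a,b)\in\{(6;2,1),(4;4,1),(4;4,2)\}.\]

So $(m,k)$ is $(6,3)$, $(4,5)$ or $(4,6)$, and all nonscalar elements of $\Gamma$ reverse the same number $a$ of vectors. As $-\tau$ reverses $b\neq a$ vectors, we have $-1\notin\Gamma$. Suppose that $\Gamma$ has a second nontrivial element $\tau'$. Since $\tau\tau'$ also reverses $a$ vectors, the supports of $\tau$ and $\tau'$ meet in $a/2$ positions, and $k\geq3a/2$. This is impossible for $(4,5)$. In the other two cases, $V_{n,k}/\langle\tau,\tau'\rangle$ is $Y_1$ or $Y_2$ after reordering the frame. This contradicts Lemma \ref{inherit} together with Proposition \ref{Y1} or \ref{Y2}. Hence $\Gamma=\langle\tau\rangle$.
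\end{proof}

\begin{theorem}\label{main}
Let $M$ be a connected covering of $G(n_1,\cdots,n_s)$, where some $n_i\geq3$. Suppose that this covering is neither the oriented flag manifold nor a projective Stiefel manifold. Then the following are equivalent:
\begin{enumerate}
\item $M$ is stably parallelizable;
\item $M$ is parallelizable;
\item $M$ is $X(6;2,1)$, $X(4;4,1)$, $X(4;4,2)$ or $SO(8)/(SO(3)\times SO(3)\times\{\pm1\})$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{positive}, it suffices to prove that (1) implies (3). If only one block has dimension greater than one, this is Theorem \ref{stiefel}.

Suppose there are $p\geq2$ such blocks. For any two of them, the corresponding oriented Grassmannian is a fiber of the oriented flag manifold, under the map which merges the two blocks. By Lemma \ref{inherit} and Theorem \ref{known}(2), all $p$ blocks have dimension $3$. Since all $n_i$ are then odd, we have
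\[M=SO(n)/(SO(3)^p\times C),\]
where $C\neq1$ acts on each block by scalars $\pm1$.

Let $M'=SO(n)/(SO(3)\times C)$, using only the first factor $SO(3)$. The group $SO(3)\times C$ acts trivially on the Lie algebras of the other factors. So the vertical tangent bundle of $M'\longrightarrow M$ is trivial and $M'$ is stably parallelizable. We have $M'=V_{n,n-3}/\Gamma$, where $\Gamma$ is the image of $C$ in $O(n-3)$. The map $C\longrightarrow\Gamma$ is injective because $C\subseteq SO(n)$. Theorem \ref{stiefel} gives $\Gamma=\{\pm1\}$, and Theorem \ref{known}(1) gives $n\in\{4,8\}$. As $p\geq2$, we conclude that $n=8$, the blocks are $(3,3,1,1)$ and $C=\{\pm1\}$.
\end{proof}

\begin{theorem}\label{po}
Let $M$ be a partially oriented flag manifold with at least two unoriented blocks. Then $M$ is stably parallelizable if and only if one of the following holds:
\begin{enumerate}
\item All unoriented blocks are lines and all oriented blocks have dimension at most $2$;
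\item Up to the order of blocks, $M$ is $\RP^3$, $\RP^7$, $G(6|1,1)$ or $G(6,1|1,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), all $\Lambda^2\gamma_i$ are trivial, so \eqref{tangent} applies. The manifolds in (2) are $X_{4,1}$, $X_{8,1}$, $X_{8,2}$ and $X(6;2,1)$. Their tangent classes $4y$, $8y$, $16y$, $16y$ vanish by \cite{Ad}.

Conversely, let $M=SO(n)/L$ be stably parallelizable. Suppose all $n_i\leq2$. If a block of dimension $2$ is unoriented, merging it with another unoriented block gives a fiber $\RP^2$ or $G(2,2)$. The first is not orientable and the second has $w_2=w_1(\gamma_1)^2\neq0$, where $w_i$ are the Stiefel-Whitney classes. So (1) holds.

Suppose some $n_i\geq3$. The group $\pi_0(L)\subseteq\{\pm1\}^s$ contains an element with exactly two entries $-1$. Among the four coverings of Theorem \ref{main}, only $X(6;2,1)$ has such an element. The covering $X_{n,k}$ has one only for $k\leq2$, and then Theorem \ref{known}(1) leaves $X_{4,1}$, $X_{8,1}$ and $X_{8,2}$. So (2) holds.
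\end{proof}

The flip Stiefel manifold $FV_{n,2k}$ of \cite{BFG} is the quotient of $V_{n,2k}$ by the involution which exchanges the vectors of a frame in pairs.

\begin{coro}\label{flip}
Suppose $n>2k\geq2$. Then $FV_{n,2k}$ is stably parallelizable if and only if $n=2k+1$, or $n=2k+2$ and $k$ is even.
\end{coro}
\begin{proof}
Diagonalizing the involution in $O(2k)$ gives $FV_{n,2k}\cong X(m;k,k)$ with $m=n-2k$. Theorem \ref{stiefel} excludes $m\geq3$. By \eqref{tangent}, the tangent bundle is stably inverse to $\Lambda^2\gamma$, which is zero for $m=1$ and is the line bundle $\xi^{\otimes k}$ for $m=2$.
\end{proof}

\begin{remark}\label{planes}
Theorem \ref{main} has no analogue with a finite list when all $n_i\leq2$, even if the planes are required to be nonorientable. Take $p$ blocks of dimension $2$ and two lines, where $4$ divides $p$, and let $\pi_0(L)$ be generated by $(-1,\cdots,-1)$. All blocks have the same determinant $\chi$, and $\gamma_i\otimes\chi\cong\gamma_i$ for $i\leq p$. Multiplying $\sum_{i\leq p}\gamma_i+2\chi=2p+2$ by $\chi-1$ gives $(2p+4)(\chi-1)=0$. Since the order of $\chi-1$ is a power of $2$, we get $4(\chi-1)=0$. Hence $\tilde{T}=-p(\chi-1)=0$.
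\end{remark}

\end{document}
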